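\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\tM}{\widetilde M}
\newcommand{\oM}{\overline M}
\newcommand{\dbar}{\overline\partial}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{A short proof of the nonexistence of high level structures\\ under Carath\'eodory hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\it
Wong and Yeung proved that curves of a given genus disappear from the high levels of a tower of coverings of a quasi-projective manifold, under Carath\'eodory hyperbolicity assumptions on the universal covering. We give a short proof from textbook results, which also removes several of the assumptions. In place of volumes of geodesic balls and injectivity radii, it uses one inequality between the degree and the area of a curve in the base of the tower.
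}
\end{abstract}

\section*{Introduction}

Let $M$ be a connected quasi-projective manifold, with universal covering $\tM$ and fundamental group $\Gamma$. The infinitesimal Carath\'eodory pseudo-metric of $\tM$ is
\[
g_C=\sup_F F^*g_\Delta ,
\]
where $F$ runs over the holomorphic maps from $\tM$ to the unit disk $\Delta$ and $g_\Delta$ is the Poincar\'e metric. A tower of coverings of $M$ is a sequence $M_i=\tM/\Gamma_i$, where $\Gamma=\Gamma_1\supset\Gamma_2\supset\cdots$ are normal subgroups of finite index in $\Gamma$ with $\bigcap_i\Gamma_i=\{1\}$. Each $M_i$ is a quasi-projective manifold, finite and \'etale over $M$.

Nadel \cite{Na}, Noguchi \cite{No} and Hwang--To \cite{HT} ruled out high level structures over function fields by excluding curves of given genus from high coverings of locally symmetric varieties. Wong and Yeung \cite[Theorem 0.1]{WY} extended these results to the Carath\'eodory setting. We prove their theorem in the following form.

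\begin{theorem}\label{main}
Let $\{M_i\}$ be a tower of coverings of a quasi-projective manifold $M$. Suppose that $\tM$ carries a complete K\"ahler--Einstein metric $g_{KE}$ of negative scalar curvature such that
\begin{equation}\label{hyp}
g_{KE}\leqslant c^{-1}g_C\qquad\text{for some constant } c>0 .
\end{equation}
Let $\oM_i$ be any projective compactification of $M_i$, and put $D_i=\oM_i-M_i$. Then for each $g_0\geqslant2$ there is $i_0$ with the following property. If $i\geqslant i_0$ and $S$ is a compact Riemann surface of genus $g_0$, then every nonconstant holomorphic map $f:S\to\oM_i$ satisfies $f(S)\subset D_i$.
\end{theorem}

\begin{remark}
(a) The statement in \cite{WY} has three further hypotheses, none of which is needed here. The first is that $\tM$ is strongly Carath\'eodory hyperbolic, or is Carath\'eodory hyperbolic with a smooth bounded plurisubharmonic exhaustion. The second is the reverse inequality $c\,g_C\leqslant g_{KE}$. The third is that the coverings extend to finite maps between smooth compactifications with simple normal crossing boundaries.

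(b) The conclusion also holds in genus $0$ and $1$, since a surface of either genus has a ramified double covering of genus $2$.
\end{remark}

The proof takes place on a single smooth projective compactification $X$ of $M$, chosen so that $D=X-M$ is a simple normal crossing divisor. Its analytic part is the next estimate, which does not involve the tower.

\begin{theorem}\label{degree}
Suppose that $\tM$ carries a metric $g_{KE}$ as in Theorem \ref{main}, and let $H$ be an ample line bundle on $X$. There is $C>0$ such that
\[
\deg h^*H\leqslant C\,\bigl(2g-2+\#h^{-1}(D)\bigr)
\]
for every compact Riemann surface $S$ of genus $g\geqslant 2$ and every nonconstant holomorphic map $h:S\to X$ with $h(S)\not\subset D$.
\end{theorem}

Theorem \ref{main} follows from this by two applications of an immediate property of towers:
\begin{equation}\tag{$*$}\label{star}
\text{\it a finite union of nontrivial conjugacy classes of $\Gamma$ is disjoint from $\Gamma_i$ for all large $i$.}
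\end{equation}
Compact curves in $M$ of given genus and bounded degree supply finitely many such classes. So do small loops around points where a curve has bounded contact with $D$. A curve of genus $g_0$ that lifts to a high level therefore has large degree if it misses $D$, and has high contact at every point where it meets $D$. Theorem \ref{degree} excludes both cases.

The proof in \cite{WY} estimates volumes of curves in large balls, using cut-offs of the nonsmooth Carath\'eodory distance and Lelong numbers, and establishes a Schwarz lemma for nonsmooth Finsler metrics. It then invokes the deformation argument and the growth of injectivity radii from \cite{HT}, the log-general type theorem of \cite{WY1}, and the growth of ramification from \cite{WY2}. We use none of these results. Beyond classical function theory, our tools are the uniqueness of the K\"ahler--Einstein metric, the $L^2$ existence theorem for $\dbar$, the polynomial growth of spaces of sections, Hilbert schemes and Ehresmann's theorem. The volume estimate for balls and the applications given in \cite{WY} are not revisited.

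Several of the ideas are borrowed. Playing high contact with the boundary against the Euler characteristic goes back to \cite{Na,No}. Treating compact curves separately, through families of bounded degree, is the strategy of \cite{HT,WY}. Proposition \ref{compact} is an easy case of a known principle, that subvarieties of bounded degree do not lift to deep coverings when the fundamental group is large; see Brunebarbe \cite{Br}, Ellenberg--Lawrence--Venkatesh \cite{ELV} and Brunebarbe--Maculan \cite{BM}. The result closest to Theorem \ref{degree} is that of Cadorel--Deng \cite[Theorem 4.1]{CD}. They assume a negative upper bound on the holomorphic sectional curvature, extend the metric to $X$ as a current, and apply theorems of Boucksom, Demailly and Collins--Tosatti. We instead construct $L^2$ pluricanonical forms, as in \cite{MZ,WY1}, and use the dimension count of Kodaira's lemma. Two observations keep this step short. The mean value inequality bounds these forms as soon as one canonical factor is measured in a smooth metric, and the cost of that factor is absorbed by a very general hyperplane section.

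Notation and two lemmas on Riemann surfaces are in \S\ref{prelim}. Theorem \ref{degree} is proved in \S\ref{area}. The two applications of \eqref{star} occupy \S\ref{deglow} and \S\ref{contactlow}, and \S\ref{final} completes the proof.

\section{Punctured Riemann surfaces}\label{prelim}

Write $n=\dim M$ and $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\dbar$. A complete K\"ahler--Einstein metric with a given negative Einstein constant is unique \cite[Proposition 5.5]{CY}. Hence $g_{KE}$ is $\Gamma$-invariant and descends to a complete metric on $M$. In local coordinates put
\[
\varphi=\log\det g_{KE},\qquad \omega=dd^c\varphi .
\]
Then $e^{-\varphi}$ is a Hermitian metric on $K_M$ with Chern form $\omega$. By the Einstein equation, $\omega$ is a positive constant multiple of the K\"ahler form. We also write $\omega$ for its lift to $\tM$.

Put $L=K_X+D$, so that $L|_M=K_M$. Fix an ample line bundle $H$ on $X$. After replacing it by a multiple, we may assume that $H$, $H+L$ and $H-D$ are very ample.

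By a \emph{curve} we mean a nonconstant holomorphic map $h:S\to X$ from a compact connected Riemann surface, with $h(S)\not\subset D$. We set
\[
P=h^{-1}(D),\qquad S^\circ=S-P,\qquad \deg h=\deg h^*H,\qquad \Area(h)=\int_{S^\circ}h^*\omega .
\]
The curve has \emph{level $i$} if $h_*\pi_1(S^\circ)\subset\Gamma_i$. Base points do not matter, because $\Gamma_i$ is normal.

Let $\Delta^*=\Delta-\{0\}$, and let $\omega_\Delta$ be the area form of $g_\Delta$, normalized to have curvature $-1$.

\begin{lemma}\label{schwarz}
There is $C_0>0$ such that $u^*\omega\leqslant C_0\,\omega_\Delta$ for every holomorphic map $u:\Delta^*\to\tM$, and for every holomorphic map $u:\Delta\to M$.
\end{lemma}

\begin{proof}
Let $u:\Delta^*\to\tM$ and $F:\tM\to\Delta$ be holomorphic. The bounded function $F\circ u$ extends to a self-map of $\Delta$, so $u^*F^*g_\Delta\leqslant g_\Delta$ by the Schwarz--Pick lemma. Take the supremum over $F$ and apply \eqref{hyp}. The second case follows by lifting $u$ to $\tM$, and by continuity at $0$.
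\end{proof}

\begin{lemma}\label{green}
Let $P$ be a finite subset of a compact Riemann surface $S$. Let $N$ be a finite effective divisor on $S-P$, and $\alpha$ a smooth integrable real $2$-form on $S-P$. If $dd^cu=[N]-\alpha$ on $S-P$ for a function $u$ that is bounded above, then $\deg N\leqslant\int_{S-P}\alpha$.
\end{lemma}

\begin{proof}
Take a coordinate $\zeta_p$ centred at each $p\in P$. For large $t$, let $\mu_p(t)$ be the mean of $u$ on the circle $|\zeta_p|=e^{-t}$. This smooth function is bounded above, so $\liminf_{t\to\infty}\mu_p'(t)\leqslant0$. Green's formula on the complement $\Omega$ of the small disks $|\zeta_p|\leqslant e^{-t_p}$ reads
\[
\deg N-\int_\Omega\alpha=\frac12\sum_{p\in P}\mu_p'(t_p).
\]
Let each $t_p\to\infty$ along a sequence realizing the lower limit.
\end{proof}

\section{Area estimates}\label{area}

\subsection{Lower bound in area}

\begin{proposition}\label{lower}
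There is $C_1>0$ such that $\deg h\leqslant C_1\Area(h)$ for every curve $h$.
\end{proposition}

This needs an argument because $\omega$ may fail to dominate a K\"ahler form of $X$ near $D$. For $k\geqslant1$, consider the space
\[
V_k=\Bigl\{s\in H^0\bigl(M,(k+1)K_M\bigr):\ \int_M|s|^2e^{-k\varphi}\,d\lambda<\infty\Bigr\}
\]
of holomorphic sections. Here $|s|$ is the modulus of the coefficient of $s$ in local coordinates and $d\lambda$ is Lebesgue measure in the same coordinates, so the integrand is globally defined.

Fix a smooth Hermitian metric on $L$ over $X$, with Chern form $\theta$. Together with $e^{-k\varphi}$, it defines a pointwise norm $\|\cdot\|$ on $L|_M+kK_M=(k+1)K_M$, with Chern form $\theta+k\omega$.

\begin{lemma}\label{bounded}
If $s\in V_k$, then $\|s\|$ is bounded on $M$, and $s$ extends to a holomorphic section of $(k+1)L$ on $X$.
\end{lemma}

\begin{proof}
As $X$ is compact, it is enough to work near a point of $D$. Take a chart $\{|z_j|<2\}$ centred there, with $D=\{z_1\cdots z_r=0\}$. On this chart $L$ has the frame
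\[
\eta=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_r}{z_r}\wedge dz_{r+1}\wedge\dots\wedge dz_n .
\]
Given $a\notin D$ with all $|a_j|<1$, define coordinates $w$ centred at $a$ by
\[
z_j=a_j(1+w_j)\quad(j\leqslant r),\qquad z_j=a_j+w_j\quad(j>r).
\]
The polydisk $\{|w_j|<1\}$ lies in $M$, and $dw_1\wedge\dots\wedge dw_n=\eta$ at $a$. Apply Lemma \ref{schwarz} to the affine disks of radius $\frac12$ centred at points of the ball $B=\{|w|<\frac12\}$. This gives $\omega\leqslant A\,dd^c|w|^2$ on $B$, with $A$ independent of $a$.

Compute $|s|$ and $\varphi$ in the coordinates $w$. The function $|s|^2e^{k(A|w|^2-\varphi)}$ is plurisubharmonic on $B$, since its logarithm is. The mean value inequality gives
\[
|s(a)|^2e^{-k\varphi(a)}\leqslant\frac{e^{kA/4}}{\lambda(B)}\int_M|s|^2e^{-k\varphi}\,d\lambda ,
\]
and the right side is independent of $a$. Since $\eta$ has bounded length in the smooth metric of $L$, this bounds $\|s(a)\|$. The inequality $\omega\leqslant A\,dd^c|w|^2$ also bounds $e^{\varphi(a)}$ from above, so $|s(a)|$ is bounded as well. But $|s(a)|$ is the modulus of the coefficient of $s$ in the frame $\eta^{k+1}$, so Riemann's extension theorem applies.
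\end{proof}

We use the $L^2$ existence theorem in the following form \cite[Corollary 5.3]{De}. \emph{Let $U$ be a Stein manifold of dimension $n$ with a K\"ahler form $\omega$. Let $G$ be a line bundle on $U$ with a possibly singular Hermitian metric whose Chern current is at least $\omega$. Then every $\dbar$-closed square-integrable $G$-valued $(n,1)$-form equals $\dbar v$ for a square-integrable $G$-valued $(n,0)$-form $v$.} The next lemma is its usual application.

\begin{lemma}\label{jets}
For each $x\in M$ there is an integer $b>0$ such that, for all $l\geqslant0$ and $k=b(n+l)+1$, every $l$-jet of $(k+1)K_M$ at $x$ is the jet of an element of $V_k$.
\end{lemma}

\begin{proof}
Choose $D'\in|H-D|$ not containing $x$. Then $U=X-(D\cup D')$ is affine, hence Stein. Take a coordinate ball $\{|z|<1\}\subset U$ centred at $x$, and a smooth function $\chi\geqslant0$ with compact support in this ball and equal to $1$ near $x$. The function $\psi=\chi\log|z|^2\leqslant0$ satisfies $dd^c\psi\geqslant-b\,\omega$ for some integer $b>0$. So the metric $e^{-k\varphi-(n+l)\psi}$ on $kK_U$ has Chern current at least $\omega$.

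Represent the given jet by a holomorphic section $\sigma$ on the ball. The form $\dbar(\chi\sigma)$ is smooth with compact support in $U-\{x\}$. We may therefore solve $\dbar v=\dbar(\chi\sigma)$ with
\[
\int_U|v|^2e^{-k\varphi-(n+l)\psi}\,d\lambda<\infty .
\]
Near $x$, the section $v$ is holomorphic and $|v|^2|z|^{-2(n+l)}$ is integrable, so its $l$-jet vanishes. Thus $s=\chi\sigma-v$ is holomorphic on $U$ and has the given jet. Since $\psi\leqslant0$, we have $\int_U|s|^2e^{-k\varphi}d\lambda<\infty$. Square-integrable holomorphic functions extend across hypersurfaces, so $s\in V_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Suppose there are curves $h_j:S_j\to X$ with $\deg h_j>j\Area(h_j)$ for $j=1,2,\dots$. In particular their areas are finite. Among the Zariski closed subsets of $X$ that contain $h_j(S_j)$ for infinitely many $j$, choose a minimal one $Z$, with its reduced structure. It is irreducible, has dimension $d\geqslant1$, and meets $M$. Fix a smooth point $x$ of $Z\cap M$.

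A complex vector space is not a countable union of hyperplanes. So there is a divisor $E\in|H+L|$ that avoids the countable set
\[
\{x\}\cup\bigcup_j\bigl(h_j(S_j)\cap D\bigr).
\]
The scheme $Z\cap E$ then has dimension $d-1$.

Let $k=b(n+l)+1$ as in Lemma \ref{jets}. By Lemma \ref{bounded} we have restriction maps
\[
V_k\longrightarrow H^0\bigl(Z,(k+1)L\bigr)\longrightarrow H^0\bigl(Z\cap E,(k+1)L\bigr).
\]
The image of the first map realizes all $l$-jets on $Z$ at $x$, so its dimension is at least $\binom{l+d}{d}$. The last space has dimension $O(l^{d-1})$, because $h^0(Y,kL)=O(k^{\dim Y})$ for any line bundle $L$ on a projective scheme $Y$ \cite[Example 1.2.33]{La}. Taking $l$ large, we find $k$ and $s\in V_k$ such that $s$ vanishes on the scheme $Z\cap E$ but not identically on $Z$.

By the minimality of $Z$, there is $j>k$ such that $h=h_j$ maps $S=S_j$ into $Z$ and $h^*s\not\equiv0$. Let $N$ be the part of the zero divisor of $h^*s$ that lies in $S^\circ$. The divisor $h^*E$ is supported in $S^\circ$ by the choice of $E$, so $N\geqslant h^*E$. The function $u=\log\|s\|^2\circ h$ is bounded above by Lemma \ref{bounded}, and the Poincar\'e--Lelong formula gives $dd^cu=[N]-h^*(\theta+k\omega)$ on $S^\circ$. By Lemma \ref{green},
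\[
\deg h+\deg h^*L=\deg h^*E\leqslant\deg N\leqslant\deg h^*L+k\Area(h).
\]
Hence $\deg h\leqslant k\Area(h)$, which contradicts $\deg h>j\Area(h)$.
\end{proof}

\subsection{Upper bound in area}

\begin{proposition}\label{upper}
Every curve $h$ of genus $g\geqslant2$ satisfies $\Area(h)\leqslant2\pi C_0\,(2g-2+\#P)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{schwarz} to the composite of $h$ with the universal covering $\Delta\to S^\circ$. It shows that $h^*\omega$ is at most $C_0$ times the hyperbolic area form of $S^\circ$. By Gauss--Bonnet, the hyperbolic area is $2\pi(2g-2+\#P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
Combine Propositions \ref{lower} and \ref{upper}, with $C=2\pi C_0C_1$.
\end{proof}

\section{Degree lower bound}\label{deglow}

\begin{proposition}\label{compact}
Fix $g\geqslant2$ and $m>0$. For all large $i$, every curve $h$ of genus $g$ and level $i$ with $P=\emptyset$ has $\deg h>m$.
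\end{proposition}

\begin{proof}
Consider all curves $h:S\to M$ of genus $g$ and degree at most $m$. For each of them, the group $h_*\pi_1(S)$ is nontrivial. Otherwise $h$ lifts to $\tilde h:S\to\tM$. As holomorphic functions on $S$ are constant, $\tilde h^*g_C=0$, and then \eqref{hyp} forces $h$ to be constant. By \eqref{star}, it now suffices to show that the subgroups $h_*\pi_1(S)$ fall into finitely many conjugacy classes.

Embed $S$ in $\mathbb P^{g+1}$ by a line bundle of degree $2g+1$. The graph of $h$ becomes a smooth curve in $\mathbb P^{g+1}\times X$, of genus $g$ and of degree at most $2g+1+m$ with respect to $\mathcal O(1)\boxtimes H$. Only finitely many Hilbert polynomials occur. The subschemes with these polynomials form a flat family over a projective Hilbert scheme \cite[Theorem I.1.4]{Ko}. Those that are smooth and disjoint from $\mathbb P^{g+1}\times D$ correspond to a Zariski open subset. Partition this subset into finitely many connected smooth locally closed subvarieties.

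Over each piece the family is a proper submersion, hence a differentiable fibre bundle by Ehresmann's theorem, and its total space maps to $M$. Two curves whose graphs belong to the same piece are therefore homotopic as maps to $M$, after their domains are identified by a diffeomorphism. So they define conjugate subgroups of $\Gamma$.
\end{proof}

\section{Contact order lower bound}\label{contactlow}

\begin{proposition}\label{contact}
Fix $m>0$. For all large $i$, every curve $h$ of level $i$ has $\ord_p h^*D>m$ at every $p\in P$.
\end{proposition}

\begin{proof}
For any curve $h$ and any $p\in P$, let $\gamma(h,p)$ be the conjugacy class in $\Gamma$ of the image of a small positive loop around $p$. If $h$ has level $i$, this class lies in $\Gamma_i$.

The class $\gamma(h,p)$ is nontrivial. Otherwise the restriction of $h$ to a small punctured disk $\Delta^*$ around $p$ lifts to $\tM$. By Lemma \ref{schwarz}, the path $h(t)$, $0<t\leqslant\frac12$, then has finite $g_{KE}$-length. But it tends to $h(p)\in D$ as $t\to0$, contradicting the completeness of $M$.

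Cover $D$ by finitely many coordinate polydisks, in each of which $D=\{z_1\cdots z_r=0\}$ for some $r$. Choose one that contains $h(p)$. The image of a small loop around $p$ lies in $(\Delta^*)^r\times\Delta^{n-r}$, where its homotopy class is determined by the winding numbers $\ord_p(z_j\circ h)$, $j\leqslant r$. These are nonnegative integers with sum $\ord_ph^*D$. So the pairs $(h,p)$ with $\ord_ph^*D\leqslant m$ give only finitely many classes $\gamma(h,p)$. By \eqref{star}, none of them lies in $\Gamma_i$ when $i$ is large.
\end{proof}

\section{Proof of the Main Theorem}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C$ be the constant of Theorem \ref{degree}, and put $m=C(2g_0-1)$. Choose $i_0$ so that the conclusions of Propositions \ref{compact} and \ref{contact} hold for $g=g_0$, this $m$, and all $i\geqslant i_0$.

Suppose that $i\geqslant i_0$, that $S$ has genus $g_0$, and that $f:S\to\oM_i$ is nonconstant with $f(S)\not\subset D_i$. The map $f$ is algebraic, so the composite $f^{-1}(M_i)\to M_i\to M$ extends to a curve $h:S\to X$. The set $f^{-1}(M_i)$ has finite complement in $S^\circ$, so its fundamental group surjects onto $\pi_1(S^\circ)$. Hence $h$ has level $i$.

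If $P=\emptyset$, Proposition \ref{compact} and Theorem \ref{degree} give
\[
m<\deg h\leqslant C(2g_0-2)<m .
\]
If $P\neq\emptyset$, Proposition \ref{contact}, the ampleness of $H-D$ and Theorem \ref{degree} give
\[
m\,\#P<\deg h^*D\leqslant\deg h\leqslant C(2g_0-2+\#P)\leqslant m\,\#P .
\]
Both are impossible, so $f(S)\subset D_i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} Y. Brunebarbe, \emph{Increasing hyperbolicity of varieties supporting a variation of Hodge structures with level structures}, arXiv:2007.12965.

\bibitem{BM} Y. Brunebarbe and M. Maculan, \emph{Counting integral points of bounded height on varieties with large fundamental group}, arXiv:2205.05436.

\bibitem{CD} B. Cadorel and Y. Deng, \emph{Picard hyperbolicity of manifolds admitting nilpotent harmonic bundles}, arXiv:2107.07550.

\bibitem{CY} S.-Y. Cheng and S.-T. Yau, \emph{On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. 33 (1980), 507--544.

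\bibitem{De} J.-P. Demailly, \emph{Analytic Methods in Algebraic Geometry}, International Press, 2012.

\bibitem{ELV} J. S. Ellenberg, B. Lawrence and A. Venkatesh, \emph{Sparsity of integral points on moduli spaces of varieties}, arXiv:2109.01043.

\bibitem{HT} J.-M. Hwang and W.-K. To, \emph{Uniform boundedness of level structures on abelian varieties over complex function fields}, Math. Ann. 335 (2006), 363--377.

\bibitem{Ko} J. Koll\'ar, \emph{Rational Curves on Algebraic Varieties}, Springer, 1996.

\bibitem{La} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{MZ} N. Mok and J.-Q. Zhong, \emph{Compactifying complete K\"ahler--Einstein manifolds of finite topological type and bounded curvature}, Ann. of Math. 129 (1989), 427--470.

\bibitem{Na} A. M. Nadel, \emph{The nonexistence of certain level structures on abelian varieties over complex function fields}, Ann. of Math. 129 (1989), 161--178.

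\bibitem{No} J. Noguchi, \emph{Moduli space of abelian varieties with level structure over function fields}, Internat. J. Math. 2 (1991), 183--194.

\bibitem{WY} K.-K. Wong and S.-K. Yeung, \emph{Carath\'eodory hyperbolicity, volume estimates and level structures over function fields}, arXiv preprint, January 2025.

\bibitem{WY1} K.-K. Wong and S.-K. Yeung, \emph{Quasi-projective manifolds uniformized by Carath\'eodory hyperbolic manifolds and hyperbolicity of their subvarieties}, arXiv:2501.09922.

\bibitem{WY2} K.-K. Wong and S.-K. Yeung, \emph{Hyperbolicity of compactification and Carath\'eodory geometry}, preprint, 2023.

\end{thebibliography}

\end{document}
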